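\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\hf}{\tfrac12}

\title{\bf A short proof of Li's formula for the central values of Rankin-Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X. Li's asymptotic formula for the mean of $L(\hf,f\times u_j)L(\hf,u_j)$, where $f$ is a fixed Maass form for $SL(3,\mathbb Z)$ and $u_j$ runs over the even Maass forms for $SL(2,\mathbb Z)$, with her error term $O(T^{11/6+\varepsilon})$. The proof rests on a closed formula for a twisted first moment and uses no stationary phase. When the continuous spectrum is included, the error term is $O(T^{3/2+\varepsilon})$.
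\end{abstract}

\section{Introduction}

The usual analytic way to show that two $L$-functions are simultaneously nonzero at the central point is to evaluate the mean of their product over a family. This quickly becomes difficult as the degree grows. X. Li [Li] did it for a product of total degree eight, and Khan [Kh] proved an analogue in the level aspect. Our purpose is to give a short proof of Li's formula.

Let $u_j$ be an orthonormal basis of Hecke-Maass cusp forms for $SL(2,\mathbb Z)$, each even or odd, with Laplace eigenvalues $\frac14+t_j^2$, Hecke eigenvalues $\lambda_j(n)$ and Fourier expansions
$$
u_j(z)=2\sum_{n\ne0}\rho_j(n)|ny|^{\frac12}K_{it_j}(2\pi|n|y)e(nx),\qquad e(x)=e^{2\pi ix}.
$$
Put $\omega_j=4\pi|\rho_j(1)|^2/\cosh\pi t_j$. Let $f$ be a Hecke-Maass cusp form for $SL(3,\mathbb Z)$ with Fourier coefficients $A(m,n)$, $A(1,1)=1$, and let $\tilde f$ be its dual. The series
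\begin{equation}\label{Ldef}
L(s,u_j)=\sum_{n\geqslant1}\frac{\lambda_j(n)}{n^s},\quad
L(s,f)=\sum_{n\geqslant1}\frac{A(1,n)}{n^s},\quad
L(s,f\times u_j)=\sum_{m,n\geqslant1}\frac{A(m,n)\lambda_j(n)}{(m^2n)^s}
\end{equation}
extend to entire functions.

\begin{theorem}[{[Li]}]\label{main}
For $T\geqslant1$ and every $\varepsilon>0$,
\begin{equation}\label{mainformula}
\sum_{u_j\ \mathrm{even}}\omega_j\,e^{-t_j^2/T^2}L(\hf,f\times u_j)L(\hf,u_j)
=\frac{12L(1,f)L(1,\tilde f)}{\pi^3}T^2+O_{\varepsilon,f}\big(T^{\frac{11}6+\varepsilon}\big).
\end{equation}
\end{theorem}

In [Li] the two $L$-functions are formed with $a_j(n)=2\rho_j(1)\Gamma(\hf+it_j)\lambda_j(n)$ and its conjugate in place of $\lambda_j(n)$. Since $|a_j(1)|^2=\omega_j$, formula \eqref{mainformula} is exactly Theorem 1.1 there. The main term is nonzero by [JS], and so one recovers

\begin{corollary}
The product $L(\hf,f\times u_j)L(\hf,u_j)$ is nonzero for infinitely many $j$.
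\end{corollary}

\noindent{\bf Remarks.} 1. The proof in [Li] uses approximate functional equations for both factors and meets Kloosterman sums of both signs. After dyadic partitions it treats three ranges of the modulus, one of them in two cases. Its tools include an asymptotic expansion of the Voronoi transform, two applications of stationary phase, and an estimate for bilinear forms. None of this analysis is needed below.

2. Several of our ideas come from earlier work. Motohashi ([Mo1], [Mo2], \S3.3) inserted the parity sign and continued analytically to the central point in his treatment of the mean square of $L(\hf,u_j)$. Poisson summation followed by the ${\rm GL}(3)$ Voronoi formula appears in \S7 of [Li]. Qi [Qi] obtains an exact first moment formula, at the points $\hf+it_j$, from the Kuznetsov and Poisson formulas. Simplifying an approximate functional equation by Stirling's formula is standard, see [Li] and [BH]. The use of contour shifts in place of stationary phase follows Blomer, Li and Miller [BLM] and Blomer and Khan [BK].

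3. Reciprocity formulas for the moment in \eqref{mainformula} are proved in [BK] and, for selfdual $f$, by Humphries and Khan [HK]. They carry more information than Theorem \ref{main}, but they lead to a second spectral sum, whose weight function must then be analysed. We stop after one application of the Voronoi formula and use Weil's bound.

4. Our proof gives the error term $O(T^{\frac32+\varepsilon})$ for the sum over the whole spectrum (Proposition \ref{full}). The exponent $\frac{11}6$ comes only from discarding the continuous part. If one does this with the deeper mean square bound of Dasgupta, Leung and Young [DLY], then $\frac{11}6$ becomes $\frac53$.

\medskip
Our approach is as follows. Because $L(\hf,u_j)=0$ for odd $u_j$, the opposite sign Kuznetsov formula is the only one needed. We choose its test function on the Kloosterman side, and take a power of $x$ times a Gaussian. For this choice the whole Dirichlet series of $L(s,u_j)$ can be summed in closed form (Proposition \ref{first}). Moreover the spectral weight agrees, up to a relative error of about $t_j^{-2}$, with the one required by the approximate functional equation of $L(\hf,f\times u_j)$ (Lemma \ref{afe}). Two contour shifts then give the main term and the error term.

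\section{A review of automorphic forms}

Throughout, $0<\delta<\frac1{10}$ is fixed, complex powers take their principal values, and $B$ is a constant which may change from line to line. Both $B$ and the implied constants may depend on $f$, $\varepsilon$, $\delta$ and the fixed real parts of the complex variables.

All $t_j$ are real, and we take them positive. Let $\epsilon_j=1$ or $-1$ according as $u_j$ is even or odd. The Eisenstein series $E_t=E(z,\hf+it)$ is even and has Hecke eigenvalues $\eta_t(n)=\sum_{ad=n}(a/d)^{it}$. The letter $\phi$ denotes either some $u_j$ or some $E_t$ with $t$ real. We write $t_\phi$ and $\lambda_\phi(n)$ for its spectral parameter and Hecke eigenvalues, and put
\begin{equation}\label{average}
\langle\Psi(\phi)\rangle=\sum_j\epsilon_j\omega_j\Psi(u_j)+\int_{-\infty}^\infty\Psi(E_t)\frac{dt}{|\zeta(1+2it)|^2}.
\end{equation}
We recall the standard bounds (see [Mo2], [Ti] and [Iw] respectively)
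\begin{equation}\label{standard}
\sum_{t_j\leqslant Y}\omega_j\ll Y^2,\qquad
\frac1{\zeta(1+2it)}\ll(1+|t|)^\varepsilon,\qquad
\sum_{n\leqslant x}|\lambda_\phi(n)|^2\ll(1+|t_\phi|)^\varepsilon x^{1+\varepsilon}.
\end{equation}
Let $S(a,b;c)$ be the Kloosterman sum. The opposite sign Kuznetsov formula reads as follows.

\begin{proposition}[{[Mo2], Theorem 2.5}]\label{kuz}
Let $g$ be smooth on $(0,\infty)$, with $x^rg^{(r)}(x)\ll\min(x^3,x^{-10})$ for $0\leqslant r\leqslant3$, and put
\begin{equation}\label{transform}
\check g(t)=8\cosh(\pi t)\int_0^\infty g(x)K_{2it}(4\pi x)\,dx.
\end{equation}
Then for $l,n\geqslant1$,
$$
\langle\lambda_\phi(l)\lambda_\phi(n)\check g(t_\phi)\rangle
=4\pi\sqrt{ln}\,\sum_{c\geqslant1}\frac{S(l,-n;c)}{c^2}\,g\Big(\frac{\sqrt{ln}}c\Big).
$$
\end{proposition}

In the notation of [Mo2], $\omega_j=\pi\alpha_j$ and the test function is $xg(x/4\pi)$.

We turn to ${\rm GL}(3)$, for which we refer to [Go]. The gamma factor of $L(s,f)$ is $\pi^{-3s/2}\prod_{r=1}^3\Gamma(\frac{s-\mu_r}2)$, where $\mu_1+\mu_2+\mu_3=0$ and $|\Re\mu_r|<\hf$ (see [LRS]). The dual form has parameters $-\mu_r$ and coefficients $A(n,m)=\overline{A(m,n)}$. Rankin-Selberg theory gives
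\begin{equation}\label{RS}
\sum_{m,n\geqslant1}\frac{|A(m,n)|^2}{(m^2n)^\sigma}<\infty\qquad(\sigma>1).
\end{equation}
The Hecke relation $A(m,n)=\sum_{d\mid(m,n)}\mu(d)A(\frac md,1)A(1,\frac nd)$ gives Bump's identity
\begin{equation}\label{bump}
\sum_{m,n\geqslant1}\frac{A(m,n)}{m^{s_1}n^{s_2}}=\frac{L(s_1,\tilde f)L(s_2,f)}{\zeta(s_1+s_2)}\qquad(\Re s_1,\Re s_2>1).
\end{equation}
For $m,c\geqslant1$ and $k\bar k\equiv1\pmod c$, let
$$
D_m(s;k,c)=\sum_{n\geqslant1}A(m,n)e\Big(\frac{n\bar k}c\Big)n^{-s}\qquad(\Re s>1).
$$
We use the Voronoi formula of Miller and Schmid [MS] as a functional equation for this series. For this form of it see [GL], Theorem 1.1 of [KZ], and \S4 of [BK].

\begin{proposition}\label{vor}
The function $D_m(s;k,c)$ is entire and of polynomial growth in vertical strips. For $\Re s<0$ it equals
$$
c\sum_\pm\frac{G_0(s)\mp iG_1(s)}2\sum_{n_1\mid mc}\sum_{n_2\geqslant1}\frac{A(n_2,n_1)}{n_1n_2}\,
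S\Big(mk,\pm n_2;\frac{mc}{n_1}\Big)\Big(\frac{n_1^2n_2}{mc^3}\Big)^s,
$$
where $G_b(s)=\pi^{3s-\frac32}\prod_{r=1}^3\Gamma\big(\frac{1-s+b+\mu_r}2\big)\big/\Gamma\big(\frac{s+b-\mu_r}2\big)$.
\end{proposition}

The functional equation enters only through the following bound.

\begin{lemma}\label{Dbound}
On the line $\Re s=-\delta$ we have $D_m(s;k,c)\ll(1+|s|)^Bm^2c^{\frac32+4\delta}$.
\end{lemma}

\begin{proof}
On this line $G_b(s)\ll(1+|s|)^B$ by Stirling's formula. Since $(mk,mc)=m$, Weil's bound shows that the Kloosterman sums are $\ll(mc)^\delta m^{1/2}(mc/n_1)^{1/2}$. Hence
$$
D_m(s;k,c)\ll(1+|s|)^Bm^{1+2\delta}c^{\frac32+4\delta}\sum_{n_1,n_2\geqslant1}\frac{|A(n_2,n_1)|}{n_1^{3/2+2\delta}n_2^{1+\delta}}.
$$
The last sum converges by Cauchy's inequality and \eqref{RS} with $\sigma=1+\delta$.
\end{proof}

\section{$L$-functions}

Define $L(s,\phi)$ and $L(s,f\times\phi)$ as in \eqref{Ldef}. For the Eisenstein series,
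$$
L(s,E_t)=\zeta(s+it)\zeta(s-it),\qquad L(s,f\times E_t)=L(s+it,f)L(s-it,f).
$$
The sign of the functional equation of $L(s,u_j)$ is $\epsilon_j$, so $L(\hf,u_j)=0$ for odd $u_j$. The spectral large sieve gives the classical bound $\sum_{t_j\leqslant Y}\omega_j|L(\hf,u_j)|^2\ll Y^{2+\varepsilon}$; an asymptotic formula is in [Mo1]. By Cauchy's inequality, \eqref{standard} and the convexity bound for $\zeta$, it follows that
\begin{equation}\label{summable}
\sum_j\frac{\omega_j|L(\hf,u_j)|}{(1+t_j)^{2+\delta}}
+\int_{-\infty}^\infty\frac{|L(\hf,E_t)|}{(1+|t|)^{2+\delta}}\frac{dt}{|\zeta(1+2it)|^2}<\infty.
\end{equation}
Cauchy's inequality, \eqref{standard} and \eqref{RS} also give
\begin{equation}\label{absolute}
\sum_{m,n\geqslant1}\frac{|A(m,n)\lambda_\phi(n)|}{(m^2n)^\sigma}\ll(1+|t_\phi|)^\varepsilon\qquad(\sigma>1).
\end{equation}
For even $\phi$, put
$$
\Lambda(s,f\times\phi)=\gamma_f(s,t_\phi)L(s,f\times\phi),\qquad
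\gamma_f(s,t)=\pi^{-3s}\prod_{r=1}^3\prod_\pm\Gamma\Big(\frac{s-\mu_r\pm it}2\Big).
$$
This function is entire, is bounded in vertical strips, and equals $\Lambda(1-s,\tilde f\times\phi)$ (see [Go]).

Both $\gamma_f$ and the transform \eqref{transform} can be expressed through
$$
P_a(t)=\frac{\cosh\pi t}\pi\,\Gamma\Big(\frac{1+a}2+it\Big)\Gamma\Big(\frac{1+a}2-it\Big).
$$
Indeed,
\begin{equation}\label{gammaP}
\gamma_f(s,t)=\frac{\pi^{3-3s}}{\cosh^3(\pi t/2)}\prod_{r=1}^3P_{s-1-\mu_r}(t/2),
\end{equation}
while for real $t$ and $\Re a>-1$ ([GR], 6.561.16)
\begin{equation}\label{besselP}
8\cosh(\pi t)\int_0^\infty x^aK_{2it}(4\pi x)\,dx=(2\pi)^{-a}P_a(t).
\end{equation}

\begin{lemma}\label{stirling}
Fix $\Re a>-1$ and let $t$ be real. Then $P_a(t)\ll(1+|a|)^B$ for $|t|\leqslant1$, and
$$
P_a(t)=|t|^a\big(1+O((1+|a|)^Bt^{-2})\big)\qquad\text{for }|t|\geqslant1.
$$
\end{lemma}

\begin{proof}
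Suppose first that $|t|\geqslant10(1+|a|)^2$. For $\alpha=\frac{1+a}2$ and $z=\pm it$, Stirling's formula gives
$$
\log\Gamma(z+\alpha)=(z+\alpha-\hf)\log z-z+\hf\log2\pi+\frac{\alpha^2-\alpha+\frac16}{2z}+O\Big(\frac{(1+|a|)^3}{t^2}\Big).
$$
When we add the two signs, the terms in $1/z$ cancel and the remaining main terms sum to $a\log|t|-\pi|t|+\log2\pi$. Exponentiating gives the claim.

Now let $|t|<10(1+|a|)^2$. For fixed $x>0$ we have $\Gamma(x+iy)\ll(1+|y|)^Be^{-\pi|y|/2}$. As $|y+t|+|y-t|\geqslant2|t|$, this gives $P_a(t)\ll(1+|a|)^B$. Every fixed power of $1+|t|$ is also $\ll(1+|a|)^B$ in this range, so both claims follow.
\end{proof}

We now choose the test function. Put $X=T/2\pi$, and for $\Re w>0$ let
\begin{equation}\label{test}
g_w(x)=x^{3w}e^{-x^2/X^2},\qquad h_w(t)=\check g_w(t).
\end{equation}
By \eqref{transform}, $h_w(t)$ is even in $t$ and holomorphic in both variables for $2|\Im t|<1+3\Re w$. For fixed real $t$ it is bounded on vertical strips in $w$. The factor $\cosh\pi t$ shows that
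\begin{equation}\label{zero}
h_w(\pm i/2)=0.
\end{equation}

\begin{lemma}\label{weight}
Fix $\Re w=\sigma>0$ and $0<\beta<1+3\sigma$. For real $t$,
$$
h_w(t)=\Big|\frac t{2\pi}\Big|^{3w}e^{-t^2/T^2}+O\big((1+|w|)^BT^\beta(1+|t|)^{3\sigma-\beta-2}\big).
$$
\end{lemma}

\begin{proof}
Insert $e^{-y}=\frac1{2\pi i}\int_{(\beta/2)}\Gamma(v)y^{-v}dv$ with $y=x^2/X^2$ into the definition of $h_w$. The double integral converges absolutely, and \eqref{besselP} gives
$$
h_w(t)=\frac{(2\pi)^{-3w}}{2\pi i}\int_{(\beta/2)}\Gamma(v)T^{2v}P_{3w-2v}(t)\,dv.
$$
For $|t|\geqslant1$, apply Lemma \ref{stirling} and use the same formula for $e^{-y}$ with $y=t^2/T^2$. For $|t|\leqslant1$, both $h_w(t)$ and the main term are within the stated error.
\end{proof}

In particular, taking $\beta$ close to $1+3\sigma$,
\begin{equation}\label{decay}
h_w(t)\ll_T(1+|w|)^B(1+|t|)^{-3+\varepsilon}.
\end{equation}
We use this only to justify convergence. Next define
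$$
I_f(\phi)=\frac1{2\pi i}\int_{(\sigma)}L(\hf+w,f\times\phi)\,h_w(t_\phi)\,e^{w^2}\frac{dw}w,
$$
which is independent of $\sigma>\hf$ by Cauchy's theorem. Our approximate functional equation is the following.

\begin{lemma}\label{afe}
For even $\phi$,
$$
e^{-t_\phi^2/T^2}L(\hf,f\times\phi)=I_f(\phi)+I_{\tilde f}(\phi)+O\big(T^{\frac32+5\delta}(1+|t_\phi|)^{-2-\delta}\big).
$$
\end{lemma}

\begin{proof}
Write $t=t_\phi$, $\sigma=\hf+\delta$ and $\beta=\frac32+5\delta$. Integrate $\Lambda(\hf+w,f\times\phi)e^{w^2}/w$ along the lines $\Re w=\pm\sigma$. The residue theorem and the functional equation give
\begin{equation}\label{exactafe}
L(\hf,f\times\phi)=\sum_{F=f,\tilde f}\frac1{2\pi i}\int_{(\sigma)}L(\hf+w,F\times\phi)\frac{\gamma_F(\hf+w,t)}{\gamma_f(\hf,t)}e^{w^2}\frac{dw}w,
\end{equation}
where the sum has two terms even if $f=\tilde f$. For either $F$,
$$
\frac{\gamma_F(\hf+w,t)}{\gamma_f(\hf,t)}=\Big|\frac t{2\pi}\Big|^{3w}+O\big((1+|w|)^B(1+|t|)^{3\sigma-2}\big).
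$$
For $|t|$ large in terms of $f$, this follows from \eqref{gammaP}, Lemma \ref{stirling} and $\mu_1+\mu_2+\mu_3=0$. For bounded $t$, the quotient and the main term are both bounded. Since $e^{-t^2/T^2}\ll T^\beta(1+|t|)^{-\beta}$, comparison with Lemma \ref{weight} yields
$$
e^{-t^2/T^2}\frac{\gamma_F(\hf+w,t)}{\gamma_f(\hf,t)}=h_w(t)+O\big((1+|w|)^BT^\beta(1+|t|)^{-2-2\delta}\big).
$$
Insert this into \eqref{exactafe}. In the error term use $L(\hf+w,F\times\phi)\ll(1+|t|)^\delta$, which holds by \eqref{absolute}.
\end{proof}

We shall prove the following statement about the whole spectrum.

\begin{proposition}\label{full}
For $T\geqslant1$,
\begin{equation}\label{fullformula}
\big\langle e^{-t_\phi^2/T^2}L(\hf,f\times\phi)L(\hf,\phi)\big\rangle
=\frac{12L(1,f)L(1,\tilde f)}{\pi^3}T^2+O_{\varepsilon,f}\big(T^{\frac32+\varepsilon}\big).
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
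The odd forms contribute nothing to \eqref{fullformula}, so its discrete part is the left side of \eqref{mainformula}. Its continuous part is
\begin{equation}\label{continuous}
\int_{-\infty}^\infty e^{-t^2/T^2}L(\hf+it,f)L(\hf-it,f)\frac{|\zeta(\hf+it)|^2}{|\zeta(1+2it)|^2}\,dt.
\end{equation}
As in [Li], we use Weyl's bound $\zeta(\hf+it)\ll(1+|t|)^{\frac16+\varepsilon}$ (see [Ti]) and the standard estimate
\begin{equation}\label{meansquare}
\int_{-Y}^Y|L(\hf+it,f)|^2dt\ll Y^{\frac32+\varepsilon}\qquad(Y\geqslant1).
\end{equation}
The latter is the mean value theorem for Dirichlet polynomials, applied with \eqref{RS} to an approximate functional equation of length $Y^{\frac32+\varepsilon}$ ([IK], Theorems 9.1 and 5.3). By Cauchy's inequality and \eqref{standard}, the integral \eqref{continuous} is $\ll T^{\frac13+\frac32+\varepsilon}=T^{\frac{11}6+\varepsilon}$.
\end{proof}

Theorem 1.1 of [DLY] states \eqref{meansquare} with $\frac43$ in place of $\frac32$. This gives the exponent $\frac53$ of Remark 4.

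It remains to prove Proposition \ref{full}. Multiply the formula of Lemma \ref{afe} by $L(\hf,\phi)$. The result holds for odd $\phi$ as well, since then every term is zero. Now apply $\langle\,\cdot\,\rangle$ and sum the errors by \eqref{summable}. The left side of \eqref{fullformula} becomes
\begin{equation}\label{reduction}
J_f+J_{\tilde f}+O\big(T^{\frac32+5\delta}\big),\qquad
J_f=\frac1{2\pi i}\int_{(\frac32+4\delta)}M_f(w)e^{w^2}\frac{dw}w,
\end{equation}
where
$$
M_f(w)=\big\langle L(\hf,\phi)L(\hf+w,f\times\phi)h_w(t_\phi)\big\rangle.
$$
The interchange of $\langle\,\cdot\,\rangle$ with the integral is justified by \eqref{summable}, \eqref{absolute} and \eqref{decay}.

\section{Sums of Kloosterman sums}

From now on we write $\kappa=1+\frac32w$. On the line $\Re w=\frac32+4\delta$ we have $\Re\kappa=\frac{13}4+6\delta$.

\begin{proposition}\label{first}
For $\Re w=\frac32+4\delta$ and $n\geqslant1$,
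\begin{equation}\label{firstformula}
\big\langle L(\hf,\phi)\lambda_\phi(n)h_w(t_\phi)\big\rangle
=\frac{4\pi\Gamma(\kappa)X^{2\kappa}}{\sqrt n}\sum_{c\geqslant1}\sum_{\substack{k\in\mathbb Z\\(k,c)=1}}
e\Big(\frac{n\bar k}c\Big)\Big(1+\frac{2\pi ikcX^2}n\Big)^{-\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $n$, $w$ and $T$ are fixed. Let $s$ lie in the disc $\mathcal D=\{|s-1|<1\}$ and put $\nu=\kappa+\hf-s$, so that $\Re\nu>1$.

Suppose first that $\Re s>\frac32$. Apply Proposition \ref{kuz} to $g_w$, multiply by $l^{-s}$ and sum over $l$. Opening the Kloosterman sums, we get
$$
\big\langle L(s,\phi)\lambda_\phi(n)h_w(t_\phi)\big\rangle
=4\pi n^{\kappa-\frac12}\sum_{c\geqslant1}c^{-2\kappa}\sum_{\substack{d\bmod c\\(d,c)=1}}e\Big(\frac{-n\bar d}c\Big)
\sum_{l\geqslant1}l^{\nu-1}e\Big(\frac{ld}c\Big)e^{-ln/(cX)^2}.
$$
The left side converges absolutely by \eqref{standard} and \eqref{decay}. So does the right side, where each $c$ contributes $O(c^{2-2\Re s})$ in absolute value.

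Poisson summation evaluates the inner sum, in the form of Lipschitz's formula
$$
\sum_{l\geqslant1}l^{\nu-1}e^{-ly}=\Gamma(\nu)\sum_{r\in\mathbb Z}(y+2\pi ir)^{-\nu}\qquad(\Re y>0,\ \Re\nu>1).
$$
Take $y=n/(cX)^2-2\pi id/c$ and put $k=rc-d$. Then $k$ runs once over the integers prime to $c$, and $-\bar d\equiv\bar k\pmod c$. Therefore
\begin{equation}\label{general}
\big\langle L(s,\phi)\lambda_\phi(n)h_w(t_\phi)\big\rangle
=\frac{4\pi\Gamma(\nu)X^{2\nu}}{n^{1-s}}\sum_{c\geqslant1}c^{1-2s}\sum_{(k,c)=1}e\Big(\frac{n\bar k}c\Big)\Big(1+\frac{2\pi ikcX^2}n\Big)^{-\nu}.
\end{equation}

We continue this identity to $s=\hf$. On the right, $k=0$ occurs only for $c=1$. The other terms are $\ll c^{\frac12-\Re\kappa-\Re s}|k|^{-\Re\nu}$, so the right side is holomorphic in $\mathcal D$. The discrete part of the left side is also holomorphic in $\mathcal D$, by \eqref{standard}, \eqref{decay} and the convexity bound $L(s,u_j)\ll t_j^{\max(0,1-\Re s)+\varepsilon}$. The continuous part is
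$$
\int_{-\infty}^\infty\zeta(s+it)\zeta(s-it)R(t)\,dt,\qquad
R(t)=\frac{\eta_t(n)h_w(t)}{\zeta(1+2it)\zeta(1-2it)}.
$$
The function $R$ is holomorphic for $|t|\leqslant1$, because $\zeta$ has no zero within distance $2$ of the point $1$. Let $\mathcal C$ be the real line with $[-1,1]$ replaced by the upper half of the unit circle. For $s\in\mathcal D$ with $\Re s>\frac32$, moving the contour to $\mathcal C$ crosses only the pole at $t=i(s-1)$. So the continuous part equals
$$
\int_{\mathcal C}\zeta(s+it)\zeta(s-it)R(t)\,dt+\frac{2\pi\,\eta_{i(s-1)}(n)\,h_w(i(s-1))}{\zeta(3-2s)}.
$$
Both terms are holomorphic in all of $\mathcal D$. At $s=\hf$ the second term vanishes by \eqref{zero}. For the same reason the integrand then has no pole at $t=i/2$, and $\mathcal C$ can be moved back to the real line. Thus \eqref{general} holds as written at $s=\hf$, where $\nu=\kappa$.
\end{proof}

Multiply \eqref{firstformula} by $A(m,n)(m^2n)^{-\frac12-w}$ and sum over $m$ and $n$. By \eqref{summable}, \eqref{absolute} and \eqref{decay}, the left side sums to $M_f(w)$. We write
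\begin{equation}\label{split}
M_f(w)=\Delta(w)+N(w),
\end{equation}
where $\Delta(w)$ comes from the term $k=0$, $c=1$, and $N(w)$ from the terms with $k\ne0$.

\section{Evaluation of the main term}

By \eqref{bump},
$$
\Delta(w)=4\pi\Gamma(\kappa)X^{2\kappa}\sum_{m,n\geqslant1}\frac{A(m,n)}{m^{1+2w}n^{1+w}}
=4\pi\Gamma\Big(1+\frac{3w}2\Big)X^{2+3w}\frac{L(1+2w,\tilde f)L(1+w,f)}{\zeta(2+3w)}.
$$
The last expression is holomorphic for $\Re w\geqslant-\frac14$ and grows at most polynomially in vertical strips there. Moving the line of integration to $\Re w=-\frac14$, we cross only the pole at $w=0$. Since $4\pi X^2/\zeta(2)=6T^2/\pi^3$, we obtain
\begin{equation}\label{mainterm}
\frac1{2\pi i}\int_{(\frac32+4\delta)}\Delta(w)e^{w^2}\frac{dw}w=\frac{6L(1,f)L(1,\tilde f)}{\pi^3}T^2+O\big(T^{\frac54}\big).
\end{equation}

\section{Estimation of the remaining terms}

Let $\Re w=\frac32+4\delta$. We apply the formula ([GR], 6.422.3)
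$$
\Gamma(\kappa)(1+\xi)^{-\kappa}=\frac1{2\pi i}\int_{(\frac54)}\Gamma(z)\Gamma(\kappa-z)\xi^{-z}dz\qquad(|\arg\xi|<\pi)
$$
with $\xi=2\pi ikcX^2/n$. In the strip $\frac54\leqslant\Re z\leqslant\frac52+5\delta$ we have $\Re(\kappa-z)>\frac34$, so Stirling's formula gives
\begin{equation}\label{kernel}
\Gamma(z)(\pm i)^{-z}\ll(1+|z|)^B,\qquad\Gamma(\kappa-z)\ll e^{-|\Im(\kappa-z)|}.
\end{equation}
On the line $\Re z=\frac54$ the integral and the sums over $m,n,c,k$ therefore converge absolutely together. Summing over $n$ first, we find
$$
N(w)=4\pi X^{2\kappa}\sum_{m\geqslant1}\frac1{m^{1+2w}}\sum_{c\geqslant1}\sum_{\substack{k\ne0\\(k,c)=1}}
\frac1{2\pi i}\int_{(\frac54)}\frac{\Gamma(z)\Gamma(\kappa-z)}{(2\pi ikcX^2)^z}D_m(1+w-z;k,c)\,dz.
$$
By Proposition \ref{vor} and \eqref{kernel}, each integral can be moved to $\Re z=\frac52+5\delta$ without crossing a pole. On this line $\Re(1+w-z)=-\delta$ and $\Re(2\kappa-2z)=\frac32+2\delta$. Lemma \ref{Dbound} and \eqref{kernel} now give
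$$
N(w)\ll(1+|w|)^BX^{\frac32+2\delta}\sum_{m\geqslant1}\frac{m^2}{m^4}\sum_{c\geqslant1}\sum_{k\ne0}\frac{c^{\frac32+4\delta}}{|kc|^{\frac52+5\delta}}
\ll(1+|w|)^BT^{\frac32+2\delta}.
$$
Together with \eqref{split} and \eqref{mainterm}, this shows that
$$
J_f=\frac{6L(1,f)L(1,\tilde f)}{\pi^3}T^2+O\big(T^{\frac32+2\delta}\big).
$$
The same formula holds for $J_{\tilde f}$, since $f$ was arbitrary. Inserting both into \eqref{reduction} and taking $\delta\leqslant\varepsilon/5$ proves Proposition \ref{full}, and with it Theorem \ref{main}. \hfill$\Box$

\end{document}
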